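# The layered Lebowitz–Penrose limit by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassandro, Colangeli and Presutti computed the Lebowitz–Penrose limit of the Ising model on $\mathbb Z^2$ with a Kac interaction along rows and a small nearest-neighbour coupling $\lambda$ along columns. We give a short elementary proof of their theorem: we complete the square in the horizontal energy and then sum out the columns one at a time. The proof uses no coarse graining, no expansion and no correlation inequality. It works for every $\lambda\ge0$ and gives an explicit error bound, uniform in $\lambda$ and in the magnetic field.

## 1. The result

### The model

Let $\Lambda=\{1,\dots,L\}^2$, and extend each $\sigma\in\{-1,1\}^\Lambda$ periodically to $\mathbb Z^2$. In a site $(x,i)$, the index $x$ labels the column and $i$ labels the row. For $\lambda\ge0$ and $h\in\mathbb R$, put

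$$
Z^{\rm per}_{\gamma,h,L}=\sum_\sigma\exp\sum_{(x,i)\in\Lambda}\Big(\frac12\sum_{y\ne x}J_\gamma(x,y)\sigma_{x,i}\sigma_{y,i}+\lambda\sigma_{x,i}\sigma_{x,i+1}+h\sigma_{x,i}\Big).
$$

In [CCP], $J_\gamma(x,y)=c_\gamma\gamma J(\gamma x,\gamma y)$. Here $J$ is a smooth symmetric probability kernel of range one, and $c_\gamma\to1$ is a normalizing constant. As usual $J$ is understood to be bounded, which is automatic when it is translation invariant. We use only the following properties, for small $\gamma$ and a constant $C$:

$$
\begin{gathered}
0\le J_\gamma(x,y)=J_\gamma(y,x)\le C\gamma,\qquad \sum_{y\in\mathbb Z}J_\gamma(x,y)=1,\\
J_\gamma(x,y)=0\quad\text{if }|x-y|\ge1/\gamma .
\end{gathered}\tag{1}
$$

Let $f_\lambda(m)$ be the free energy density, at magnetization $m$, of the nearest-neighbour Ising chain with coupling $\lambda$. Define

$$
P=-\inf_{m\in[-1,1]}\Big\{-hm-\frac{m^2}2+f_\lambda(m)\Big\}.
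$$

**Theorem.** *Assume (1). For every $\lambda\ge0$ and $h\in\mathbb R$,*

$$
P-\frac{C\gamma}2\le\liminf_{L\to\infty}\frac{\log Z^{\rm per}_{\gamma,h,L}}{L^2}\le\limsup_{L\to\infty}\frac{\log Z^{\rm per}_{\gamma,h,L}}{L^2}\le P+\frac{\sqrt{C\gamma}}2 .\tag{2}
$$

*In particular,*

$$
\lim_{\gamma\to0}\lim_{L\to\infty}\frac{\log Z^{\rm per}_{\gamma,h,L}}{|\Lambda|}=P.\tag{3}
$$

The inner limit in (3) is the usual pressure. Its existence is classical for translation-invariant interactions of finite range [R, Chapter 2], and is taken for granted in [CCP]. For an arbitrary kernel satisfying (1), it may be read as either $\liminf$ or $\limsup$.

### Previous work

Lebowitz and Penrose [LP] established the limit for Kac potentials whose support has full dimension. Fontes, Marchetti, Merola, Presutti and Vares [FMMPV] proved that the layered model has a phase transition for each $\lambda>0$ and small $\gamma$. They asked whether the Lebowitz–Penrose formula holds for it.

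Cassandro, Colangeli and Presutti proved (3) for sufficiently small $\lambda\ge0$ [CCP, Theorem 1], and remarked that the restriction could presumably be removed. Theirs is the only proof I know of in the literature. For large fields it uses Dobrushin's uniqueness theory. For the remaining fields it uses:

- coarse graining;
- a cluster expansion for the chain in an inhomogeneous field;
- an equivalence of ensembles with one constraint per row;
- a decomposition of monomials into one-body and squared-gradient terms, which is then used to show, in two separate ranges of $h$, that the optimal profile is constant.

General bounds on the mean-field approximation are also known [BM, A]. For $n$ spins with interaction matrix $M$, Augeri [A] approximates $\log Z$ to within $O(\sqrt n\,\|M\|_{\rm HS})$. When $\lambda=0$, this is an error of order $\sqrt\gamma$ per site, as in (2). When $\lambda>0$, the vertical bonds keep that error bound from vanishing as $\gamma\to0$.

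### What is new

The whole argument of [CCP] is replaced by two short facts of linear algebra (Lemmas 1 and 2) and Jensen's inequality. The smallness assumption on $\lambda$ and the regularity of the kernel are no longer needed, and we obtain the rate (2).

The key step is Lemma 2. It bounds the horizontal interaction by an external field that depends, at each site, only on the spins *to the left* of that site. The columns can then be summed out from right to left. This removes even the first step of the Lebowitz–Penrose method: there are no blocks, no intermediate length scale, and no profiles to count or optimize over.

The individual tools are classical. Lemma 1 uses the transfer matrix [KW] and is an elementary relative of the chessboard estimate [FILS]. Lemma 2 rests on the Lagrange–Cholesky reduction of a quadratic form. The successive summation is the usual exponential supermartingale argument, and the lower bound is the Gibbs–Bogoliubov argument.

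## 2. Two lemmas

### One column

The periodic chain in fields $b_1,\dots,b_L$ has partition function

$$
z(b_1,\dots,b_L)=\sum_{\tau\in\{-1,1\}^L}\exp\sum_{i=1}^L(\lambda\tau_i\tau_{i+1}+b_i\tau_i),\qquad \tau_{L+1}=\tau_1 .
$$

Since $\lambda\ge0$, the matrix $V=\begin{pmatrix}e^\lambda&e^{-\lambda}\\e^{-\lambda}&e^\lambda\end{pmatrix}$ is positive semidefinite. Set

$$
T(b)=V^{1/2}\begin{pmatrix}e^b&0\\0&e^{-b}\end{pmatrix}V^{1/2},\qquad p(b)=\log\|T(b)\|,
$$

where $\|\cdot\|$ is the Euclidean operator norm.

**Lemma 1.** *For all real $b,b_1,\dots,b_L$,*

$$
z(b_1,\dots,b_L)\le2\,e^{p(b_1)+\dots+p(b_L)},\qquad z(b,\dots,b)\ge e^{Lp(b)}.
$$

*Proof.* By cyclicity of the trace,

$$
z(b_1,\dots,b_L)=\operatorname{tr}\big(T(b_1)\cdots T(b_L)\big)\le2\prod_i\|T(b_i)\|.
$$

Since $T(b)$ is positive semidefinite, $\operatorname{tr}T(b)^L\ge\|T(b)\|^L$. ∎

Thus $p(b)=\lim_L L^{-1}\log z(b,\dots,b)$ is the pressure of the chain. It satisfies the standard relation $p(b)=\sup_{|m|\le1}\{bm-f_\lambda(m)\}$. Indeed, sorting configurations by magnetization writes $z(b,\dots,b)$ as a sum of $L+1$ terms, and the largest determines the exponential rate. Since $m^2/2=\sup_a\{am-a^2/2\}$, exchanging two suprema gives

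$$
P=\sup_{|m|\le 1}\,\sup_{a\in\mathbb R}\Big\{(h+a)m-f_\lambda(m)-\frac{a^2}2\Big\}=\sup_{a\in\mathbb R}\Big\{p(h+a)-\frac{a^2}2\Big\}.\tag{4}
$$

### One row

Let $\delta>0$, and let $K$ be a symmetric $L\times L$ matrix such that, for all $x$ and $y$,

$$
K_{xy}\ge0,\qquad K_{xx}=0,\qquad\sum_yK_{xy}\le1,\qquad\sum_yK_{xy}^2\le\delta^2.\tag{5}
$$

We write $|s|$ for the Euclidean norm of $s\in\mathbb R^L$.

**Lemma 2.** *There are linear forms $a_1,\dots,a_L$ on $\mathbb R^L$, with $a_x(s)$ depending only on $s_1,\dots,s_{x-1}$, such that for all $s\in\mathbb R^L$,*

$$
\frac12\,s\cdot Ks\le\frac\delta2|s|^2+\sum_{x=1}^L\Big(a_x(s)\,s_x-\frac{a_x(s)^2}2\Big).\tag{6}
$$

*Proof.* By (5), $s\cdot Ks\le\sum_{x,y}K_{xy}(s_x^2+s_y^2)/2\le|s|^2$. Hence

$$
Q(s):=(1+\delta)|s|^2-s\cdot Ks\ \ge\ \delta|s|^2,
$$

so $Q$ is positive definite. Completing the square in $s_L$, then in $s_{L-1}$, and so on, we get

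$$
Q(s)=\sum_{x=1}^Ld_x\big(s_x-a_x(s)\big)^2,
$$

where $d_x>0$ and $a_x$ is a linear form in $s_1,\dots,s_{x-1}$ (with $a_1=0$).

We claim that $d_x\ge1$. Define $v\in\mathbb R^L$ recursively by $v_y=a_y(v)+\mathbf 1_{y=x}$. Then $Q(v)=d_x$. Also $v_y=0$ for $y<x$ and $v_x=1$, so $v=e_x+w$, where $e_x$ is the $x$-th coordinate vector and $w_x=0$. By Cauchy–Schwarz and (5), $(Kw)_x\le\delta|w|$. Therefore

$$
d_x=1+\delta-2(Kw)_x+Q(w)\ \ge\ 1+\delta-2\delta|w|+\delta|w|^2=1+\delta(1-|w|)^2\ \ge\ 1 .
$$

It follows that $\sum_x(s_x-a_x(s))^2\le Q(s)$. Expanding the squares gives (6). ∎

## 3. Proof of the theorem

For $1\le x,y\le L$, let $K_{xy}=J_\gamma(x,y)\mathbf 1_{x\ne y}$. By (1), this matrix satisfies (5) with $\delta=\sqrt{C\gamma}$. Let $\rho=L^{-1}\sum_{x,y}K_{xy}$ be its average row sum, and put

$$
Z=\sum_\sigma\exp\Big(\frac12\sum_{i,x,y}K_{xy}\sigma_{x,i}\sigma_{y,i}+\sum_{x,i}\big(\lambda\sigma_{x,i}\sigma_{x,i+1}+h\sigma_{x,i}\big)\Big).
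$$

This is $Z^{\rm per}_{\gamma,h,L}$ without the horizontal bonds that cross the boundary. At most $2/\gamma$ columns meet such bonds, so (1) gives

$$
\big|\log Z^{\rm per}_{\gamma,h,L}-\log Z\big|\le\frac L\gamma,\qquad 0\le1-\rho\le C\gamma+\frac2{\gamma L}.
$$

Hence (2) and (3) follow from the finite-volume estimate

$$
P-\frac{1-\rho}2\ \le\ \frac{\log Z}{L^2}\ \le\ P+\frac\delta2+\frac{\log2}L ,\tag{7}
$$

which we now prove.

**Upper bound.** Apply Lemma 2 to each row $s=(\sigma_{1,i},\dots,\sigma_{L,i})$, for which $|s|^2=L$, and write $a_{x,i}=a_x(s)$. This gives

$$
Z\le e^{\delta L^2/2}\sum_\sigma W_1\cdots W_L,
$$

where

$$
W_x=\exp\sum_{i=1}^L\Big(\lambda\sigma_{x,i}\sigma_{x,i+1}+(h+a_{x,i})\sigma_{x,i}-\frac{a_{x,i}^2}2\Big).
$$

The fields $a_{x,i}$ depend only on columns $1,\dots,x-1$. For any fixed values of those columns, Lemma 1 and (4) give

$$
\sum_{\sigma_{x,1},\dots,\sigma_{x,L}}W_x\ \le\ 2\exp\sum_{i=1}^L\Big(p(h+a_{x,i})-\frac{a_{x,i}^2}2\Big)\ \le\ 2e^{LP}.
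$$

The factors $W_1,\dots,W_{x-1}$ do not involve column $x$. So we may sum out column $L$, then column $L-1$, and so on. We obtain $Z\le e^{\delta L^2/2}(2e^{LP})^L$, which is the upper bound in (7).

**Lower bound.** Fix $a\in\mathbb R$. Let $\mathbb E$ be the expectation under which the columns are independent periodic Ising chains with coupling $\lambda$ and constant field $h+a$. Then

$$
Z=z(h+a,\dots,h+a)^L\;\mathbb E\exp\Big(\frac12\sum_{i,x,y}K_{xy}\sigma_{x,i}\sigma_{y,i}-a\sum_{x,i}\sigma_{x,i}\Big).
$$

All spins have the same mean $m\in[-1,1]$, and $\mathbb E[\sigma_{x,i}\sigma_{y,i}]=m^2$ for $x\ne y$. Lemma 1 and Jensen's inequality give

$$
\frac{\log Z}{L^2}\ \ge\ p(h+a)+\frac{\rho m^2}2-am\ \ge\ p(h+a)-\frac{a^2}2-\frac{1-\rho}2 .
$$

The last step uses $m^2/2-am\ge-a^2/2$ and $m^2\le1$. Taking the supremum over $a$ and using (4) gives the lower bound in (7). This proves the theorem. ∎

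**Remark.** The proof of (7) uses nothing about $K$ beyond (5), so the geometry of the rows plays no role. For example, each row may be replaced by any $d$-regular graph on $L$ vertices, with coupling $1/d$ on each edge. Then $\rho=1$ and $\delta=d^{-1/2}$, so

$$
0\le \frac{\log Z}{L^2}-P\le\frac1{2\sqrt d}+\frac{\log2}L .
$$

## References

[A] F. Augeri, *A transportation approach to the mean-field approximation*, Probab. Theory Related Fields 180 (2021); arXiv:1903.08021.

[BM] A. Basak and S. Mukherjee, *Universality of the mean-field for the Potts model*, Probab. Theory Related Fields 168 (2017), 557–600.

[CCP] M. Cassandro, M. Colangeli and E. Presutti, *Highly anisotropic scaling limits*, J. Stat. Phys. 162 (2016); arXiv:1507.05770.

[FILS] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, *Phase transitions and reflection positivity. I. General theory and long range lattice models*, Comm. Math. Phys. 62 (1978), 1–34.

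[FMMPV] L. R. Fontes, D. H. U. Marchetti, I. Merola, E. Presutti and M. E. Vares, *Layered systems at the mean field critical temperature*, J. Stat. Phys. 161 (2015); arXiv:1504.06767.

[KW] H. A. Kramers and G. H. Wannier, *Statistics of the two-dimensional ferromagnet. Part I*, Phys. Rev. 60 (1941), 252–262.

[LP] J. L. Lebowitz and O. Penrose, *Rigorous treatment of the van der Waals–Maxwell theory of the liquid-vapor transition*, J. Math. Phys. 7 (1966), 98–113.

[R] D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, New York, 1969.
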